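\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Convolution algebras that are ideals in their bidual]{Convolution operator algebras that are ideals in their bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almus, Blecher and Read showed that convolution on $L^2(\mathbb R_+,\omega)$ generates a weakly compact, noncompact operator algebra when $\omega$ is a staircase weight that decreases very quickly. We find the exact condition. For every radical staircase weight, the algebra is weakly compact, or equivalently an ideal in its bidual, if and only if $L^2(\mathbb R_+,\omega)$ is closed under convolution. We also determine for arbitrary weights when the algebra is compact. Examples show that the rate of decay does not decide weak compactness, and that a radical weakly compact algebra of this kind may have no nonzero compact multiplication.
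\end{abstract}

\maketitle

\section{Introduction}

By an operator algebra we mean a norm closed subalgebra of $B(H)$. A commutative operator algebra $A$ with a contractive approximate identity (cai) is {\em compact} (resp.\ {\em weakly compact}) if every multiplication $x\mapsto ax$ on $A$ is compact (resp.\ weakly compact). It is weakly compact exactly when it is an ideal in $A^{**}$ \cite[Lemma 5.1]{ABR}. Almus, Blecher and Read found radical algebras that are weakly compact but not compact among the algebras $\cA(\omega)$ generated by convolution on a weighted $L^2$ space of the half-line. Their result \cite[Theorem 6.4]{ABR} concerns `staircase' weights, equal to $1/a_n$ on $[n,n+1)$, and assumes that
\begin{equation}\label{abr}
a_n\geq \frac{2^k}{\epsilon_{n-k}}\,a_k\,a_{n-k},\qquad 1\leq k<n,
\end{equation}
for a decreasing null sequence $(\epsilon_n)$. Our purpose is to replace this hypothesis by a necessary and sufficient one. We prove that for every radical staircase weight, $\cA(\omega)$ is weakly compact if and only if $L^2(\omega)$ is closed under convolution.

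The sufficiency is short, and it already contains the theorem just quoted. It rests on factoring through a Hilbert space. A closely related observation was used by Blecher and Read \cite[Section 3]{BR2}, who took strictly cyclic weighted shifts as a source of unital semisimple examples. The main point here is the necessity. Conditions for a weighted $\ell^2$ or $L^2$ space to be an algebra have been studied since Wermer \cite{We} (see \cite{KL,Sh,Fr,MR}), but we have not found in that literature the converse that we need.

In Section 2 we consider general weights. We characterize compactness of $\cA(\omega)$, and give a criterion for weak compactness that is always sufficient, and is necessary for weights regulated at some point. Section 3 contains the main result, Theorem \ref{main}. It also covers nonradical staircase weights for which $a_n/a_{n+1}$ converges, and it yields a numerical test for all log-convex sequences $(a_n)$. Section 4 consists of examples, and ends with the two questions that we leave open.

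We now fix notation. Results of \cite{ABR} are numbered as in the arXiv version. A {\em weight} is a measurable function $\omega:[0,\infty)\to(0,\infty)$ with $\omega(0)=1$ and $\omega(s+t)\leq\omega(s)\omega(t)$, which we always take to be right continuous at $0$. Then $\omega$ and $1/\omega$ are bounded on compact intervals. The norm of $L^p(\omega)$ is $\|f\|_p=(\int_0^\infty|f|^p\omega^p)^{1/p}$, and $L^2_c$ denotes the compactly supported functions in $L^2(\omega)$. These are dense in both $L^1(\omega)$ and $L^2(\omega)$. The right translate $\delta_t*f$ satisfies $\|\delta_t*f\|_p\leq\omega(t)\|f\|_p$.

For $f\in L^1(\omega)$ let $\pi(f)$ be convolution by $f$ on $L^2(\omega)$, so that $\|\pi(f)\|\leq\|f\|_1$. The algebra $\cA=\cA(\omega)$ is the norm closure of the range of $\pi$ (see \cite[Section 5]{BR1} and \cite[Section 6]{ABR}). It is commutative and separable, it acts nondegenerately, and it has a cai contained in $\pi(L^2_c)$. If $P_N$ is multiplication by the indicator function of $[0,N]$, then
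\begin{equation}\label{local}
P_N\pi(f)=P_N\pi(P_Nf),\qquad \|\pi(P_Nf)\|\leq\sqrt N\,\|f\|_2,\qquad f\in L^2_c .
\end{equation}
The weight is {\em radical} if $\omega(t)^{1/t}\to0$, in which case $\cA$ is a radical algebra. It is {\em regulated at} $x>0$ if $\omega(t+x)/\omega(t)\to0$ as $t\to\infty$, and it is then regulated at every larger number.

By the closed graph theorem and uniform boundedness, $L^2(\omega)$ is closed under convolution if and only if $\|f*h\|_2\leq C\|f\|_2\|h\|_2$ for some constant $C$. The same applies to weighted sequence spaces. Finally, $\|\cdot\|_e$ denotes the essential norm of an operator.

\section{General results on compactness and weak compactness}

\begin{lemma}\label{reg}
If $\omega$ is regulated at $x$, and $f\in L^2_c$ vanishes on $[0,x]$, then $\pi(f)$ is a compact operator.
\end{lemma}

\begin{proof}
Transferred to unweighted $L^2$, the operator $\pi(f)$ has kernel $f(t-s)\omega(t)/\omega(s)$, which is dominated by $|f(t-s)|\omega(t-s)$. So $\pi(f)P_N$ is Hilbert--Schmidt. Since $\omega(t+y)\leq\omega(y-x)\omega(t+x)$ for $y\geq x$, Minkowski's inequality gives
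$$\|\pi(f)(I-P_N)\|\leq\Big(\int_x^\infty|f(y)|\,\omega(y-x)\,dy\Big)\sup_{t\geq N}\frac{\omega(t+x)}{\omega(t)},$$
and this tends to $0$ as $N\to\infty$.
\end{proof}

\begin{theorem}\label{cpt}
For any weight $\omega$ the following are equivalent:
\begin{itemize}
\item[(1)] $\cA(\omega)$ is compact.
\item[(2)] $\omega$ is regulated at every $x>0$.
\item[(3)] $\cA(\omega)$ consists of compact operators.
\end{itemize}
If $\omega$ is regulated at no point, then multiplication by a nonzero element of $\cA(\omega)$ is never compact.
\end{theorem}

\begin{proof}
Lemma \ref{reg} and density give (2) $\Rightarrow$ (3). If $a$ and $b$ are compact operators then $u\mapsto aub$ is compact, by finite rank approximation. Products are dense in $\cA$, so (3) $\Rightarrow$ (1).

For the rest we adapt the proof of \cite[Lemma 6.1]{ABR}. Suppose that $\omega$ is not regulated at $x$. Let $u\in\cA$ and $f\in L^2_c$ be such that $h=u(f*f)$ satisfies $P_xh\neq0$. We claim that multiplication by $u$ is not compact.

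Choose $c>0$ and $t_j\to\infty$ with $\omega(t_j+x)\geq c\,\omega(t_j)$. There is then a $c'>0$ with
$$\omega(t_j+y)\geq\frac{\omega(t_j+x)}{\omega(x-y)}\geq c'\omega(t_j),\qquad 0\leq y\leq x .$$
The elements $v_j=\pi(\delta_{t_j}*f)/\omega(t_j)$ are bounded in $\cA$. The vectors $uv_jf=\delta_{t_j}*h/\omega(t_j)$ vanish on $[0,t_j]$, and their norms are bounded below. So $(uv_j)$ has no norm convergent subsequence, which proves the claim.

Taking $f=1_{[0,x/3]}$ and $u=\pi(f)$ gives (1) $\Rightarrow$ (2). For the last assertion, note that the squares $f*f$ span a dense subspace of $L^2(\omega)$, by polarization and nondegeneracy. So if $u\neq0$, the claim applies for some $f$ and some $x$.
\end{proof}

{\bf Remark.} If $\omega$ is radical and $-\log\omega$ is convex then (2) holds, so the theorem contains \cite[Proposition 6.3]{ABR}. Condition (2) is also the condition of Bade and Dales \cite{BD} for $L^1(\omega)$ to be compact; its necessity there follows from the translation argument above. Thus $\cA(\omega)$ is compact if and only if $L^1(\omega)$ is. This corrects the remark following \cite[Corollary 6.2]{ABR}.

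\medskip

We will use the following form of the standard gliding hump argument.

\begin{lemma}\label{hump}
Let $(x_j)$ be operators of norm $1$ on a separable Hilbert space, and let $(p_k)$ and $(q_k)$ be decreasing sequences of projections. Suppose that
\begin{itemize}
\item[(a)] for each $k$, $\|x_j(I-p_k)\|+\|(I-q_k)x_j\|\to0$ as $j\to\infty$;
\item[(b)] $\lim_k\,(\|x_jp_k\|+\|q_kx_j\|)\to0$ as $j\to\infty$.
\end{itemize}
Then $(x_j)$ has a subsequence $(y_i)$ such that for every $c\in\ell^\infty$ the series $\sum_ic_iy_i$ converges strongly, and
\begin{equation}\label{czero}
\tfrac12\|c\|_\infty\leq\Big\|\sum_ic_iy_i\Big\|\leq2\|c\|_\infty .
\end{equation}
Such projections exist if $x_j\to0$ and $x_j^*\to0$ strongly and $\|x_j\|_e\to0$.
\end{lemma}

\begin{proof}
Put $k_1=1$. Given $k_i$, choose $y_i=x_{j_i}$, with $j_i$ larger than the previous indices, so that the quantity in (a) for $k=k_i$ and the quantity in (b) are both less than $2^{-i-3}$. Then choose $k_{i+1}>k_i$ with $\|y_ip_{k_{i+1}}\|+\|q_{k_{i+1}}y_i\|<2^{-i-3}$. The operators
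$$z_i=(q_{k_i}-q_{k_{i+1}})\,y_i\,(p_{k_i}-p_{k_{i+1}})$$
satisfy $\|y_i-z_i\|\leq2^{-i-2}$, and have mutually orthogonal left supports and mutually orthogonal right supports. So $\sum c_iz_i$ converges strongly and has norm $\sup_i|c_i|\,\|z_i\|$. Since $\frac78\leq\|z_i\|\leq1$ and $\sum\|y_i-z_i\|\leq\frac14$, we obtain (\ref{czero}).

For the last assertion take $p_k=q_k$, where the $I-p_k$ are finite rank projections increasing to $I$. Then $\lim_k\|xp_k\|=\lim_k\|p_kx\|=\|x\|_e$ for every $x$.
\end{proof}

\begin{theorem}\label{gen}
Consider the following condition on a weight $\omega$:
\begin{itemize}
\item[(E)] for every $g\in\cA$ and $\epsilon>0$ there is a constant $C$ such that
$$\|g\,\pi(f)\|\leq\epsilon\|\pi(f)\|+C\|f\|_2,\qquad f\in L^2_c .$$
\end{itemize}
If {\rm (E)} holds then $\cA(\omega)$ is weakly compact. The converse holds if $\omega$ is regulated at some point.
\end{theorem}

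\begin{proof}
Assume (E), and fix $g\in\cA$ and $h\in L^2_c$. Define $T:\cA\to\cA$ and $R:\cA\to L^2(\omega)$ by $Tu=g\pi(h)u$ and $Ru=uh$. Applying (E) to $f*h$ and using density, we find that
$$\|Tu\|\leq\epsilon\|\pi(h)\|\,\|u\|+C\|Ru\|_2,\qquad u\in\cA .$$
By the Hahn--Banach theorem, $T^*({\rm Ball}(\cA^*))$ lies within distance $\epsilon\|\pi(h)\|$ of the image under $R^*$ of a ball in Hilbert space, which is a weakly compact set. A set with this property for every $\epsilon$ is relatively weakly compact, by a lemma of Grothendieck \cite[Chapter XIII]{Di}. So $T^*$, and hence $T$, is weakly compact. Letting $\pi(h)$ run through a cai shows that multiplication by $g$ is weakly compact.

Now suppose that $\omega$ is regulated at $x$ and that (E) fails for some $g$ and $\epsilon$. Then there are $f_j\in L^2_c$ with $\|\pi(f_j)\|=1$, $\|f_j\|_2\to0$ and $\|g\pi(f_j)\|>\epsilon$. For $h\in L^2_c$ we have $\|\pi(f_j)h\|_2\leq\|h\|_1\|f_j\|_2$, so $\pi(f_j)\to0$ strongly. By (\ref{local}), $\pi(f_j)^*\to0$ strongly. By (\ref{local}) and Lemma \ref{reg},
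$$\|\pi(f_j)\|_e\leq\|\pi(P_xf_j)\|\to0 .$$
By Lemma \ref{hump}, a subsequence of $(\pi(f_j))$ is equivalent to the basis of $c_0$. A weakly compact operator on $c_0$ is compact, and so takes this basis to a norm null sequence. Hence multiplication by $g$ is not weakly compact.
\end{proof}

\begin{corollary}\label{suff}
If $L^2(\omega)$ is closed under convolution, then $\cA(\omega)$ is weakly compact, and is an ideal in its weak* closure in $B(L^2(\omega))$.
\end{corollary}

\begin{proof}
We have $\|\pi(f)\|\leq C\|f\|_2$ for $f\in L^2_c$, so (E) holds, and $\pi$ extends to a bounded map from $L^2(\omega)$ into $\cA$. Let $x$ lie in the weak* closure of $\cA$, and let $f,h\in L^2_c$. Since $x$ commutes with $\pi(h)$, we have $x\pi(f)h=(xf)*h$. Thus $x\pi(f)=\pi(xf)\in\cA$, and it follows that $x\cA\subset\cA$.
\end{proof}

\section{Staircase algebras that are ideals in their bidual}

A {\em staircase sequence} is a sequence $1=a_0\leq a_1\leq\cdots$ with $a_{m+n}\geq a_ma_n$. Put $\beta_n=1/a_n$. The associated {\em staircase weight} equals $\beta_n$ on $[n,n+1)$. It is not regulated at any $x<1$, so $\cA(\omega)$ is never compact. The limit $r=\lim\beta_n^{1/n}$ exists, and $\omega$ is radical exactly when $r=0$.

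Let $\ell^2(\beta)$ be the space of sequences $(u_n)_{n\geq0}$ with $\|u\|_\beta^2=\sum|u_n|^2\beta_n^2<\infty$. Let $S$ be the right shift on this space, and let $\cS(\beta)$ be the norm closed unital algebra generated by $S$.

\begin{theorem}\label{main}
For every radical staircase weight $\omega$ the following are equivalent:
\begin{itemize}
\item[(1)] $\cA(\omega)$ is weakly compact, that is, an ideal in its bidual.
\item[(2)] $\cS(\beta)$ is reflexive as a Banach space.
\item[(3)] $\ell^2(\beta)$ is closed under convolution.
\item[(4)] $L^2(\omega)$ is closed under convolution.
\item[(5)] $\cA(\omega)$ is an ideal in its weak* closure in $B(L^2(\omega))$.
\item[(6)] No multiplication operator on $\cA(\omega)$ is bounded below on a subspace isomorphic to $c_0$.
\end{itemize}
For a nonradical staircase weight, {\rm (1)} and {\rm (2)} are still equivalent, and {\rm (1)--(4)} are equivalent provided that $\limsup_n\beta_{n+1}/\beta_n\leq r$.
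\end{theorem}

We identify a polynomial $u=\sum u_nz^n$ with its sequence of coefficients, so that $u(S)$ is convolution by $u$. Condition (3) then says that
\begin{equation}\label{sc}
\|u(S)\|\leq C\|u\|_\beta\quad\text{for all polynomials }u .
\end{equation}
In the language of \cite{Sh}, this means that $S$ is strictly cyclic.

In the natural orthonormal basis $(e_n)$ of $\ell^2(\beta)$ we have $Se_n=w_ne_{n+1}$, where $w_n=\beta_{n+1}/\beta_n\leq1$. Also $\|S^n\|=\beta_n$, so $S$ has spectral radius $r$. The $(i,j)$ entry of $u(S)$ is $u_{i-j}\beta_i/\beta_j$ for $i\geq j$, and is zero otherwise. Since $\beta_i/\beta_j\leq\beta_{i-j}$,
\begin{equation}\label{rows}
\text{every row and every column of }u(S)\text{ has norm at most }\|u\|_\beta .
\end{equation}

The difficulty in the theorem is that $S$ need not have a compact power, so the last assertion of Lemma \ref{hump} is not available. We use instead projections of infinite rank, placed where the weights $w_n$ are small. First we reduce the problem to one about $\cS(\beta)$. Identify $L^2(\omega)$ with $\ell^2(\beta)\otimes L^2[0,1]$, by letting $\xi\otimes\phi$ correspond to $\sum_n\xi_n\,\delta_n*\phi$. Translation by $1$ becomes $S\otimes I$.

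\begin{lemma}\label{transfer}
Let $\omega$ be any staircase weight. Put $g=\pi(1_{[0,1/3]})$, and $Jx=g\,(x\otimes I)$ for $x\in B(\ell^2(\beta))$.
\begin{itemize}
\item[(1)] $J$ maps $\cS(\beta)$ into $\cA(\omega)$, and there is a $\kappa>0$ with $\|gJx\|\geq\kappa\|x\|$ for all $x\in B(\ell^2(\beta))$.
\item[(2)] $\cA(\omega)$ is weakly compact if and only if $\cS(\beta)$ is reflexive.
\end{itemize}
\end{lemma}

\begin{proof}
(1) \ Write $f=1_{[0,1/3]}$. Then $J(S^n)=\pi(\delta_n*f)\in\cA$. Since $f*f*f$ is supported in $[0,1]$, we have $gJx\,(\xi\otimes f)=x\xi\otimes(f*f*f)$. This gives the lower bound.

(2) \ If $\cA$ is weakly compact, then $x\mapsto gJx$ is weakly compact and bounded below on $\cS(\beta)$, so $\cS(\beta)$ is reflexive.

Conversely, for $h\in L^2_c$ we have $\pi(h)=\sum_{n\geq0}S^n\otimes K_n$. The sum is finite, and $K_n$ is the Hilbert--Schmidt operator on $L^2[0,1]$ with kernel $h(n+t-s)$, where $h=0$ on the negative axis. Thus $\cA$ is contained in the spatial tensor product $\cS(\beta)\otimes\mathbb K$, where $\mathbb K$ denotes the compact operators on $L^2[0,1]$. For $a,b\in\cA$, the map $u\mapsto aub$ is therefore a norm limit of maps
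$$u\mapsto(I\otimes e)\,aub\,(I\otimes e),$$
where $e$ is a finite rank projection. Each of these has range in a space of matrices of fixed finite size over $\cS(\beta)$. If $\cS(\beta)$ is reflexive, it follows that multiplication by $ab$ is weakly compact. Products are dense in $\cA$, so $\cA$ is weakly compact.
\end{proof}

\begin{lemma}\label{cliff}
Suppose that $r=0$ and that {\rm (\ref{sc})} fails for every $C$. For each $\eta\in(0,1)$ there is a polynomial $u$ with
$$\|u(S)\|=1,\qquad\|u\|_\beta\leq\eta,\qquad\|Su(S)\|\leq\eta .$$
\end{lemma}

\begin{proof}
Choose $m$ with $\beta_m<\eta^m$, and then a polynomial $v$ with $\|v(S)\|=1$ and $\|v\|_\beta\leq\eta^m$. Since $\|S^mv(S)\|<\eta^m$, there is a least $k$ with $0\leq k<m$ such that $\|S^{k+1}v(S)\|\leq\eta\|S^kv(S)\|$. By minimality, $\|S^kv(S)\|\geq\eta^k$. Put $u=z^kv/\|S^kv(S)\|$. Then $\|u\|_\beta\leq\eta^{m-k}\leq\eta$, and the other two properties are clear.
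\end{proof}

For $k\geq1$ put
$$F_k=\{n\geq0:w_n\leq1/k\},\qquad E_k=\{0\}\cup(F_k+1).$$
Let $p_k$ and $q_k$ be the coordinate projections of $\ell^2(\beta)$ associated with $E_k$ and $F_k$ respectively. Both sequences of projections are decreasing.

\begin{lemma}\label{proj}
For every polynomial $u$:
\begin{itemize}
\item[(1)] $\|u(S)(I-p_k)\|$ and $\|(I-q_k)u(S)\|$ are at most $k\|Su(S)\|$.
\item[(2)] $\lim_k\|u(S)p_k\|$ and $\lim_k\|q_ku(S)\|$ are at most $\|u\|_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) \ Define $R_ke_{n+1}=w_n^{-1}e_n$ for $n\notin F_k$, and $R_ke_m=0$ for $m\in E_k$. Then $\|R_k\|\leq k$, $SR_k=I-p_k$ and $R_kS=I-q_k$. Since $S$ commutes with $u(S)$, both estimates follow.

(2) \ Put $S_k=S(I-q_k)$. Then $\|S-S_k\|\leq1/k$, so $u(S_k)\to u(S)$ in norm. Divide the nonnegative integers into intervals, starting a new interval at each point of $E_k$. Each interval contains exactly one point of $E_k$, namely its first point, and at most one point of $F_k$, namely its last.

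The operator $u(S_k)$ is block diagonal with respect to these intervals, and its blocks are the corresponding diagonal blocks of $u(S)$. Hence each block of $u(S_k)p_k$ has at most one nonzero column, and each block of $q_ku(S_k)$ has at most one nonzero row. By (\ref{rows}), both operators have norm at most $\|u\|_\beta$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
We begin with the implications that hold for every staircase weight. Lemma \ref{transfer} gives (1) $\Leftrightarrow$ (2), and Corollary \ref{suff} shows that (4) implies (1) and (5). Also (1) $\Rightarrow$ (6), since $c_0$ is not reflexive.

To prove (3) $\Rightarrow$ (4), let $f^\sharp_n$ be the unweighted $L^2$ norm of $f\in L^2(\omega)$ on $[n,n+1)$. Then $\|f^\sharp\|_\beta=\|f\|_2$. By the Cauchy--Schwarz inequality,
$$|(f*h)(t)|\leq\sum_{j=0}^nf^\sharp_j\,(h^\sharp_{n-j}+h^\sharp_{n-j-1}),\qquad n\leq t<n+1,$$
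where $h^\sharp_{-1}=0$. So $\|f*h\|_2\leq\|(I+S)(f^\sharp*h^\sharp)\|_\beta\leq2\|f^\sharp*h^\sharp\|_\beta$, and (4) follows.

Now suppose that $r=0$ and that (3) fails. We show that (5) and (6) fail. By Lemma \ref{cliff} there are polynomials $u_j$ such that the operators $x_j=u_j(S)$ have norm $1$, while $\|u_j\|_\beta\to0$ and $\|Sx_j\|\to0$. The two parts of Lemma \ref{proj} give hypotheses (a) and (b) of Lemma \ref{hump}. Let $(y_i)$ be the subsequence provided by that lemma, and put $x_c=\sum c_iy_i$ for $c\in\ell^\infty$. By (\ref{czero}) and Lemma \ref{transfer}, the maps
$$c\mapsto Jx_c\qquad\text{and}\qquad c\mapsto gJx_c$$
are isomorphic embeddings of $\ell^\infty$ into $B(L^2(\omega))$. They take $c_0$ into $\cA$. So multiplication by $g$ is bounded below on a copy of $c_0$ in $\cA$, and (6) fails. Each $Jx_c$ is the strong limit of a bounded sequence in $\cA$, and so lies in the weak* closure of $\cA$. Since $\cA$ is separable, it cannot contain all the operators $gJx_c$. Thus (5) fails. This settles the radical case.

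Finally, suppose that $r>0$ and $\limsup w_n\leq r$. Assume that (2) holds and (3) fails. Choose polynomials $u_j$ with $\|u_j(S)\|=1$ and $\|u_j\|_\beta\to0$. The shift $S$ is unitarily equivalent to $e^{i\theta}S$ for every real $\theta$. This has two consequences. First, $r$ belongs to the spectrum of $S$, so $u(S)\mapsto u(r)$ extends to a bounded functional on $\cS(\beta)$. Second, after rotating the variable in each $u_j$, we may assume that $|u_j(r)|=\max_{|z|=r}|u_j(z)|$.

By (\ref{rows}), $u_j(S)$ and its adjoint tend strongly to $0$. So $0$ is the only possible weak cluster point of $(u_j(S))$. By reflexivity, $u_j(S)\to0$ weakly in $\cS(\beta)$, and therefore $u_j(r)\to0$. Since $\|S\|_e=\limsup w_n\leq r$, von Neumann's inequality in the Calkin algebra gives
$$\|u_j(S)\|_e\leq|u_j(r)|\to0 .$$
By Lemma \ref{hump}, $\cS(\beta)$ contains a copy of $c_0$. This contradicts (2).
\end{proof}

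{\bf Remark.} The proof gives a dichotomy for the shift itself. If $r=0$, then either $S$ is strictly cyclic and $\cS(\beta)$ is isomorphic to a Hilbert space, or $\cS(\beta)$ contains $c_0$.

\begin{corollary}\label{test}
For any staircase sequence, $\cA(\omega)$ is weakly compact if
\begin{equation}\label{wer}
\sup_n\ \sum_{k=0}^n\Big(\frac{a_k\,a_{n-k}}{a_n}\Big)^2<\infty .
\end{equation}
If $a_{n+1}/a_n$ is nondecreasing, then {\rm (\ref{wer})} is also necessary, whether or not $\omega$ is radical.
\end{corollary}

\begin{proof}
In the monotone case $w_n\to r$, so that (1) and (3) of Theorem \ref{main} are equivalent. It therefore suffices to show that (\ref{wer}) implies (3), and that the converse holds in the monotone case. These facts are due to Kerlin and Lambert \cite{KL}; we include a proof.

Put $\Omega(j,k)=a_ja_k/a_{j+k}$. In orthonormal coordinates, the convolution of $x$ and $y$ has $m$th entry $\sum_{j+k=m}\Omega(j,k)x_jy_k$. So (\ref{wer}) implies (3) by the Cauchy--Schwarz inequality.

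Suppose that (\ref{sc}) holds and that $(w_n)$ is nonincreasing. Then $\Omega(j,k)$ is nonincreasing in $k$. Fix $n$, and put $x_j=\Omega(j,n-j)$ for $j\leq n/2$ and $y_k=1$ for $k\leq n$, the other entries being zero. Let $\sigma=\sum x_j^2$. For $n/2\leq m\leq n$ the $m$th entry of the product is at least $\sigma$. Hence $\frac12(n+1)\sigma^2\leq C^2\sigma(n+1)$, and so $\sigma\leq2C^2$. By symmetry, the sum in (\ref{wer}) is at most $2\sigma$.
\end{proof}

{\bf Remark.} For general weighted shifts, (\ref{wer}) is not necessary for strict cyclicity \cite{Fr}. See \cite{MR} for the analogous result on $\mathbb Z$.

\section{Examples of convolution algebras that are ideals in their biduals}

\subsection{Rapidly increasing and factorial sequences}
If (\ref{abr}) holds, then $a_ka_{n-k}/a_n\leq\epsilon_12^{-k}$ for $0<k<n$. So (\ref{wer}) holds, and we recover the weak compactness in \cite[Theorem 6.4]{ABR}.

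The case $k=n-1$ of (\ref{abr}) forces $\log a_n$ to grow at least like $n^2$. By contrast, $a_n=(n!)^\alpha$ gives a radical, weakly compact, noncompact algebra for every $\alpha>0$. Indeed (\ref{wer}) follows from $\binom nk\geq2^{\min\{k,n-k\}}$.

\subsection{Slow growth does not prevent weak compactness}\label{slow}
Let $(c_n)$ be any staircase sequence, and put
\begin{equation}\label{pert}
a_n=\frac{2^nc_n}{n+1}.
\end{equation}
Then $(a_n)$ is nondecreasing, and
$$\frac{a_ka_{n-k}}{a_n}\leq\frac{n+1}{(k+1)(n-k+1)}\leq\min\Big\{1,\ \frac1{k+1}+\frac1{n-k+1}\Big\}.$$
So $(a_n)$ is a staircase sequence satisfying (\ref{wer}), and its algebra is weakly compact. Its weight is radical if that of $(c_n)$ is.

Given any positive sequence with $B_n^{1/n}\to\infty$, take $c_0=1$ and $c_n=\gamma_n^n$, where $\gamma_n=\max\{1,\frac12\inf_{m\geq n}B_m^{1/m}\}$. Since $\gamma_n$ is nondecreasing and unbounded, this is a staircase sequence with radical weight. We obtain a radical weakly compact algebra with $a_n\leq B_n$ for all large $n$.

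\subsection{Fast growth does not imply weak compactness}\label{fast}
Choose $b_i\geq1$ with $b_{i+1}\geq b_i^{\,i+1}$ and $b_i^{1/i!}\to\infty$. Write each $n\geq0$ in factorial notation, and define
$$c_n=\prod_ib_i^{\,d_i},\qquad\text{where }\ n=\sum_{i\geq1}d_i\,i!,\quad0\leq d_i\leq i .$$
When two integers are added, each carry replaces $i+1$ factors $b_i$ by one factor $b_{i+1}$. So $(c_n)$ is a staircase sequence, and its weight is radical. Since $c_n\geq b_i$ for $n\geq i!$, we can make $(c_n)_{n\geq1}$ dominate any prescribed sequence.

Let $\beta_n=1/c_n$ and $u=\sum_{j=0}^ib_i^{\,j}z^{j\cdot i!}$. Then $\|u\|_\beta^2=i+1$. For $j\leq i$, the coefficient of $z^{j\cdot i!}$ in $u^2$ is $(j+1)b_i^{\,j}$, so that $\|u^2\|_\beta^2\geq(i+1)^3/3$. Hence $\ell^2(\beta)$ is not closed under convolution. By Theorem \ref{main}, the algebra associated with $(c_n)$ is not weakly compact.

\subsection{A radical weakly compact algebra with no compact multiplications}
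Under (\ref{abr}) the weight is regulated at $1$, so the algebras of \cite[Theorem 6.4]{ABR} contain a nonzero ideal of compact operators, by Lemma \ref{reg}. This can be avoided.

Apply (\ref{pert}) to the sequence $(c_n)$ of Example \ref{fast}. The resulting algebra $\cA(\omega)$ is commutative and radical, has a cai, and is an ideal in its bidual. It is not reflexive, since it would then have an identity. For $k<i!$ we have $c_{i!+k}=c_{i!}\,c_k$, and so
$$\frac{\omega(i!+k)}{\omega(i!)}\geq\frac1{2^kc_k}.$$
Thus $\omega$ is regulated at no integer, and hence at no point. By Theorem \ref{cpt}, multiplication by each nonzero element of $\cA(\omega)$ is weakly compact but not compact.

\subsection{Polynomial weights}
Up to isomorphism, $\cA(\omega)$ is unchanged if $\omega$ is multiplied by an exponential, or is replaced by a weight comparable to it. For $\alpha\geq0$, the weight $2^{-\alpha t}(1+t)^\alpha$ is comparable to the staircase weight with $a_n=(2^n/(n+1))^\alpha$. Here $a_{n+1}/a_n$ is nondecreasing, and the sum in (\ref{wer}) is comparable to $\sum_{k=0}^n(k+1)^{-2\alpha}$. By Corollary \ref{test}, the algebra associated with $(1+t)^\alpha$ is an ideal in its bidual if and only if $\alpha>\frac12$.

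\medskip

{\bf Remark.} Two questions remain open. We do not know whether (2) implies (3) in Theorem \ref{main} for every nonradical staircase weight. Nor do we know whether condition (E) is necessary for weak compactness for every weight. We have proved it necessary for weights regulated at some point, for all radical staircase weights, and for staircase weights with $\limsup w_n\leq r$.

\end{document}
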